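\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\title{A Short Proof of the Sparse-Complement Theorem\\
for Two Distinct Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Nguyen recently proved the conjecture of Fallat and Mojallal that a graph
of order $n\ge3$ with at most $n-3$ nonedges is the pattern of a real
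symmetric matrix with two distinct eigenvalues. When the complement has a
cycle, the matrix obtained is a projector of bounded rank with the strong
spectral property. We give a short, self-contained proof of the whole
theorem. One vertex from each of $r$ components of the complement receives
a standard basis vector of $\R^r$, the other vertices receive small generic
vectors, and one application of the implicit function theorem makes the
resulting frame tight. The argument treats trees and cyclic components
alike, and it gives a smaller rank under a weaker hypothesis.
\end{abstract}

\noindent\textbf{Keywords.}
inverse eigenvalue problem of a graph, orthogonal representations,
tight frames, strong spectral property, cycle rank

\par\noindent\textbf{Mathematics Subject Classification (2020).}
05C50, 15A18, 15A29

\section{Introduction}\label{sec:intro}
A graph $G$ prescribes which off-diagonal entries of a real symmetric
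matrix are nonzero, and $q(G)$ is the least number of distinct eigenvalues
that such a matrix can have. For a graph with an edge, $q(G)=2$ means that
$G$ is the pattern of an orthogonal projector. Equivalently, the vertices
can be assigned the vectors of a tight frame so that the orthogonal pairs
are exactly the edges of the complement $H=\overline G$.

Fallat and Mojallal~\cite{FM23} conjectured that this is possible whenever
$G$ has $n\ge3$ vertices and $H$ has at most $n-3$ edges. Barrett, Fallat,
Furst, Nasserasr, Rooney, and Tait~\cite{BF26} proved it for bipartite $H$,
and Nguyen~\cite{Ng26} proved it in general.

Our proof starts from an orthonormal basis of $\R^r$, placed on $r$
vertices in different components of $H$. We call these vertices roots. If
all other vectors are short, then the frame is already nearly tight, and a
small movement of the roots makes it exactly tight. The other vectors can
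follow this movement, because each is only required to be orthogonal to
some linearly independent earlier vectors. The same independence gives the
strong spectral property.

\paragraph{Our contributions}
The main contribution is a proof of Nguyen's theorem, including its rank
bound and the strong spectral property, in three short lemmas. Beyond
linear algebra it uses only the implicit function theorem. In particular,
it needs neither the bipartite case nor a known representation of cycles.

The proof also gives more. The hypothesis and the rank depend only on the
largest cycle rank $\beta$ of a single component of $H$, and forests are
realized with the strong spectral property as well. A different labeling
lowers the rank to $O(\sqrt\beta)$, which is the correct order of growth.

\subsection{The main result and notation}\label{subsec:main}
Graphs are finite and simple, and $[m]=\{1,\dots,m\}$. For a graph $G$ on
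$[n]$, the set $\cS(G)$ consists of the real symmetric $n\times n$ matrices
$A$ such that, for $i\ne j$, we have $A_{ij}\ne0$ exactly when
$ij\in E(G)$. A \emph{projector} is a real symmetric matrix $P$ with
$P^2=P$. From now on, adjacency, degrees, and components refer to
$H=\overline G$. The \emph{cycle rank} of a connected graph $C$ is
$\beta(C)=|E(C)|-|V(C)|+1$, and
\[
  \beta=\max\{\beta(C): C\text{ is a component of }H\}.
\]

\begin{theorem}[Sparse-complement theorem~\cite{Ng26}]\label{thm:main}
Let $G$ have $n\ge3$ vertices, and suppose that $H=\overline G$ has at most
$n-3$ edges. Then $q(G)=2$.

If $H$ has a cycle, let $F$ be the union of its components that contain
cycles, and put $k=|E(F)|-|V(F)|$. Then $\cS(G)$ contains a projector $P$
with the strong spectral property and $3\le\rank(P)\le k+4$.
\end{theorem}

We deduce this from the following statement.

\begin{theorem}[Component criterion]\label{thm:comp}
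Let $G$ have $n$ vertices. If $H=\overline G$ has at least $\beta+3$
components, then $\cS(G)$ contains a projector with the strong spectral
property whose rank is less than $n$ and equals $\beta+2$ or $\beta+3$.
\end{theorem}

\begin{definition}[Strong spectral property~\cite{SSP17}]\label{def:ssp}
A symmetric matrix is \emph{supported on $H$} if its $(i,j)$ entry vanishes
whenever $ij\notin E(H)$; in particular, its diagonal is zero. A matrix
$P\in\cS(G)$ has the \emph{strong spectral property} (SSP) if no nonzero
symmetric matrix supported on $H$ commutes with $P$.
\end{definition}

\begin{definition}[Admissible labelings]\label{def:adm}
Label the vertices of $H$ by $1,\dots,n$, and let
\[
  N_j=\{i<j: ij\in E(H)\}
\]
be the set of earlier neighbors of $j$. Fix $r\ge2$ and call $1,\dots,r$
the \emph{roots}. The labeling is \emph{$r$-admissible} if
\begin{enumerate}[label=(A\arabic*)]
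\item any two roots are nonadjacent, and some nonroot is adjacent to
neither of them;
\item $|N_z\cup(N_j\cap[z])|<r$ whenever $r<z<j\le n$.
\end{enumerate}
Note that (A1) forces $r<n$.
\end{definition}

Section~\ref{sec:label} finds an admissible labeling,
Section~\ref{sec:gram} chooses vectors in the order of that labeling, and
Section~\ref{sec:frame} turns them into a projector with SSP. Both theorems
follow in Section~\ref{sec:proof}.

\section{Related work and positioning}\label{sec:related}
The closest work is Nguyen's proof~\cite{Ng26}. It obtains the forest case
from~\cite{BF26}. Otherwise it starts from the cycle representations of Li,
Nathanson, and Phillips~\cite{LNP14}, rotates the components generically,
and adds a coordinate for each excess edge. It completes the frame with one
vertex from each tree component, using a generic spectrum, a generic
orthogonal mixing, and a separate argument when the trees are one too few.
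Finally it restores the trees, vertex by vertex, by transversality on a
Stiefel manifold. We keep two ideas from that proof: the number of
components is a budget for the dimension, and one vertex per component can
be used to make the frame tight. Here a cyclic component may also supply a
root, so there is no shortage of roots. All vectors are chosen by one rule
and corrected in one step.

Choosing each vector generically, subject to orthogonality with earlier
ones, is the construction of Lov\'asz, Saks, and Schrijver~\cite{LSS89}.
Finite avoidance arguments of this kind are also used
in~\cite{BF26,FL26,Ng26}. Hall~\cite{Hall26} isolated the independence
conditions that appear in the proof of Lemma~\ref{lem:gram}, and showed
that they imply the strong Arnold property. The last paragraph of the proof
of Lemma~\ref{lem:frame} is Hall's argument. We also recall that
Mitchell~\cite{Mi23} used a vertex-by-vertex construction to represent
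complements of $d$-degenerate graphs in dimension $2d+1$, the dimension
that appears in Proposition~\ref{prop:sqrt}.

Fei and Luo~\cite{FL26} realize path complements by projectors of rank
three, without asserting SSP. They give small weights to most vectors and
absorb the error by reweighting six fixed vectors. Our correction follows
the same principle. With only $r$ roots, however, reweighting is not
enough, so we move the roots and let the other vectors follow. None of the
results in this section is assumed in the proofs below.

\section{Components, roots, and labeling}\label{sec:label}
\begin{lemma}[Admissible labeling]\label{lem:label}
If $H$ has at least $\beta+3$ components, then it has an $r$-admissible
labeling with $r=\beta+2$ or $r=\beta+3$.
\end{lemma}
\begin{proof}
Order each component so that its first vertex has minimum degree in that
component and every later vertex has an earlier neighbor. Given $r$ and a
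list of the components, take as roots the first vertices of the first $r$
components. Then label the remaining vertices one component after another,
keeping the order within each component. The roots are pairwise
nonadjacent.

\smallskip\noindent
\emph{Case 1: $H$ is not of the form $K_s\sqcup K_t\sqcup mK_1$.}
Take $r=\beta+3$ and any list. Suppose that every nonroot is adjacent to
one of two roots $a,b$. Then all components other than those of $a$ and $b$
are single vertices. Moreover, each of $a,b$ is adjacent to the rest of its
own component and has minimum degree there, so these two components are
complete. This is excluded, and (A1) follows.

In a component $C$, the numbers $|N_j|-1$, taken over all vertices but the
first, are nonnegative and have sum $|E(C)|-(|V(C)|-1)\le\beta$. Hence
$|N_z|\le\beta+1$ for every $z$, and $|N_z|+|N_j|\le\beta+2$ for distinct
$z,j$ in the same component. If nonroots $z<j$ lie in different components,
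then $N_j\cap[z]$ can contain only the root of the component of $j$. In
both situations the set in (A2) has at most $\beta+2<r$ elements.

\smallskip\noindent
\emph{Case 2: $H=K_s\sqcup K_t\sqcup mK_1$ with $s\ge t\ge1$.}
Take $r=\beta+2$. Since $\beta=(s-1)(s-2)/2$, we have
$r-s=(s-2)(s-3)/2\ge0$. List $K_t$ first and $K_s$ last. There are more
than $r$ components, so $K_s$ has no root, and (A1) holds. If nonroots
$z<j$ lie in different components, then the component of $j$ has no root,
so $N_j\cap[z]$ is empty. Thus the set in (A2) is always a proper subset of
the component of $z$, and it has at most $s-1<r$ elements.
\end{proof}

\section{Generic Gram vectors}\label{sec:gram}
\begin{lemma}[Sequential choice]\label{lem:gram}
Given an $r$-admissible labeling of $H$, there are $v_1,\dots,v_n\in\R^r$,
with $v_1,\dots,v_r$ the standard basis, such that
\begin{enumerate}[label=\textup{(\roman*)}]
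\item for $j>r$, the vectors $v_i$ with $i\in N_j$ are linearly
independent;
\item for $j>r$ and $i<j$, we have $v_i^\top v_j=0$ if and only if
$i\in N_j$;
\item the matrix $\sum_{j>r}v_jv_j^\top$ has no zero entry off the
diagonal.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $L(A)=\spn\{v_i:i\in A\}$. For $z=r+1,\dots,n$ in turn, consider the
subspaces $L(A)$ with $A\subseteq[z-1]$ and $v_i^\perp$ with $i<z$. A real
vector space is not a finite union of proper subspaces. We can therefore
choose $v_z\in L(N_z)^\perp$ so that it lies in one of these subspaces only
if all of $L(N_z)^\perp$ does. Since $L(N_z)^\perp\subseteq L(A)$ implies
$L(A\cup N_z)=\R^r$, for every $z>r$ we obtain
\begin{align}
  A\subseteq[z-1],\quad v_z\in L(A)
    &\quad\Longrightarrow\quad |A\cup N_z|\ge r,\label{eq:span}\\
  i<z,\quad v_i^\top v_z=0
    &\quad\Longrightarrow\quad v_i\in L(N_z).\label{eq:perp}
\end{align}

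Fix $j>r$ and $i<j$. We claim that the vectors indexed by the set
$D=N_j\cup\{i\}$ are linearly independent. Otherwise some $z\in D$
satisfies $v_z\in L(A)$ with $A=D\cap[z-1]$. The root vectors are
independent, so $r<z<j$. Now
\[
  A\cup N_z\cup\{z\}\subseteq N_z\cup(N_j\cap[z])\cup\{i\},
\]
and the right side has at most $r$ elements by (A2). As
$z\notin A\cup N_z$, this contradicts~\eqref{eq:span}. The claim gives (i),
and together with~\eqref{eq:perp} it gives (ii).

Finally, replace $v_j$ by $\tau^jv_j$ for each $j>r$, where $\tau>0$. This
preserves (i) and (ii). For distinct roots $a,b$, the $(a,b)$ entry of the
matrix in (iii) becomes
\[
  \sum_{j>r}\tau^{2j}(v_a^\top v_j)(v_b^\top v_j).
\]
By (A1) and (ii), this is a nonzero polynomial in $\tau$. Hence (iii) holds
for all but finitely many $\tau$.
\end{proof}

\section{Exact frame correction and SSP}\label{sec:frame}
\begin{lemma}[Moving the roots]\label{lem:frame}
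If $H$ has an $r$-admissible labeling, then $\cS(G)$ contains a projector
of rank $r$ with SSP.
\end{lemma}
\begin{proof}
Take $v_1,\dots,v_n$ from Lemma~\ref{lem:gram}. For a symmetric $r\times r$
matrix $B$, let $v_1(B),\dots,v_r(B)$ be the columns of $B$. For
$j=r+1,\dots,n$ in turn, let $v_j(B)$ be the orthogonal projection of $v_j$
onto $\{v_i(B):i\in N_j\}^\perp$. Projection onto the orthogonal complement
of independent vectors depends smoothly on those vectors. By (i), (ii), and
induction on $j$, each $v_j(B)$ is therefore smooth near $B=I$, with
$v_j(I)=v_j$. Let $M(B)$ be the matrix with rows $v_j(B)^\top$, $j>r$.

\smallskip\noindent
\emph{The projector.}
Consider the following equation between symmetric matrices:
\begin{equation}\label{eq:tight}
  B^2+\eps^2M(B)^\top M(B)=I.
\end{equation}
It holds at $(B,\eps)=(I,0)$, where the derivative of the left side with
respect to $B$ is multiplication by $2$. The implicit function theorem
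gives a symmetric solution $B=B_\eps$ for small $\eps$, with $B_\eps\to I$
as $\eps\to0$. For small $\eps>0$, write $M=M(B_\eps)$ and put
\[
  U=\begin{bmatrix}B\\ \eps M\end{bmatrix},\qquad
  P=UU^\top=\begin{bmatrix}B^2&\eps BM^\top\\
                           \eps MB&\eps^2MM^\top\end{bmatrix}.
\]
Equation~\eqref{eq:tight} says that $U^\top U=I$, so $P$ is a projector of
rank $r$.

\smallskip\noindent
\emph{The pattern.}
If $j>r$ and $i<j$, then $P_{ij}$ is a positive multiple of
$v_i(B)^\top v_j(B)$. This product is zero when $i\in N_j$. Otherwise it
tends to $v_i^\top v_j$, which is nonzero by (ii). The block of $P$ indexed
by the roots is $B^2=I-\eps^2M^\top M$, and $M^\top M$ tends to the matrix
in (iii). So this block has no zero entry off the diagonal, as (A1)
requires. Thus $P\in\cS(G)$ for all small $\eps>0$.

\smallskip\noindent
\emph{The strong spectral property.}
The roots are pairwise nonadjacent, so every symmetric matrix supported on
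$H$ can be written as
\[
  X=\begin{bmatrix}0&\eps Y^\top\\ \eps Y&Z\end{bmatrix},
  \qquad\text{where}\quad
  W=\begin{bmatrix}0&Y^\top\\ Y&Z\end{bmatrix}
\]
is also symmetric and supported on $H$. The lower left block of $XP-PX$ is
$\eps\,\Phi_\eps(W)$, where
\[
  \Phi_\eps(W)=YB^2+ZMB-\eps^2MM^\top Y.
\]
The linear maps $\Phi_\eps$ have a common finite-dimensional domain and
depend continuously on $\eps$, including at $\eps=0$. Injectivity is an
open condition. Hence, if $\Phi_0$ is injective, then $P$ has SSP for all
small $\eps>0$.

Suppose that $\Phi_0(W)=Y+ZM(I)=0$. Row by row, this reads
\[
  \sum_{i=1}^n W_{ji}v_i=0\qquad(j>r).
\]
If $W\ne0$, let $j$ be the index of its last nonzero row. Then $j>r$,
because $W$ is symmetric and its upper left block is zero. Symmetry also
gives $W_{ji}=0$ for $i>j$, so row $j$ is supported on $N_j$. The displayed
relation then contradicts (i). Thus $\Phi_0$ is injective.
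\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Theorem~\ref{thm:comp} is the combination of Lemmas~\ref{lem:label}
and~\ref{lem:frame}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Summing the definition of $\beta(C)$ over the components $C$ of $H$ shows
that the number of components is
\[
  n-|E(H)|+\sum_C\beta(C)\ge3+\beta.
\]
By Theorem~\ref{thm:comp}, there is a projector $P\in\cS(G)$ with SSP and
with rank $r\in\{\beta+2,\beta+3\}$, where $r<n$. Its distinct eigenvalues
are $0$ and $1$. Since $H$ is disconnected, $G$ has an edge, so $\cS(G)$
contains no scalar matrix. Therefore $q(G)=2$.

If $H$ has a cycle, then $\beta\ge1$ and
\[
  k=\sum_{C:\,\beta(C)\ge1}(\beta(C)-1)\ge\beta-1.
\]
Consequently $3\le\beta+2\le r\le\beta+3\le k+4$.
\end{proof}

\section{Sharpness and a smaller rank}\label{sec:sharp}
The threshold $n-3$ is known to be best possible: for $n\ge3$, the
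complement of $K_{1,n-2}\sqcup K_1$ has $q>2$ \cite[Section~1]{BF26}. The
rank bounds $k+4$ and $\beta+3$ are attained in the next example, which
rests on the four-cycle obstruction discussed in~\cite{LNP14}.

\begin{example}
Let $H$ consist of the cycle $1,2,3,4$, the pendant edges $15$ and $26$,
and three isolated vertices. Then $|E(H)|=6=n-3$, $k=0$, and $\beta=1$. A
projector in $\cS(G)$ is the Gram matrix of nonzero vectors
$u_1,\dots,u_9$. Since $u_5$ is orthogonal to $u_1$ but not to $u_3$, the
vectors $u_1,u_3$ span a plane. Likewise $u_2,u_4$ span a plane. These two
planes are orthogonal, so the rank is at least $4$.
\end{example}

For large $\beta$, Lemma~\ref{lem:frame} gives a much smaller rank.

\begin{proposition}\label{prop:sqrt}
Under the hypothesis of Theorem~\ref{thm:comp}, $\cS(G)$ contains a
projector with SSP whose rank is at most $2+\sqrt{8\beta+1}$.
\end{proposition}
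\begin{proof}
Let $d\ge1$ be the largest integer with $d(d-1)/2\le\beta$, so that
$2d+1\le2+\sqrt{8\beta+1}$. If $\beta+3\le2d+1$, apply
Theorem~\ref{thm:comp}. Otherwise $H$ has at least $2d+2$ components.

A connected subgraph of $H$ with minimum degree at least $d+1$ would have
at least $d+2$ vertices, and hence cycle rank at least
$(d+2)(d-1)/2+1=d(d+1)/2>\beta$. This is impossible. By repeatedly deleting
a vertex of minimum degree, we can therefore order each component so that
every vertex has at most $d$ earlier neighbors. Put $r=2d+1$, take as roots
the first vertices of $r$ components, and keep the order within each
component. Some component has no root, which gives (A1), and $2d<r$ gives
(A2). Now apply Lemma~\ref{lem:frame}.
\end{proof}

This bound is within a factor of two of the best bound in terms of $\beta$
along an infinite family. For $s\ge3$ and $\beta=(s-1)(s-2)/2$, the graph
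$H=K_s\sqcup(\beta+2)K_1$ has $n-3$ edges. Its clique requires $s$
orthogonal nonzero vectors, so the rank is at least $s$, while
$2+\sqrt{8\beta+1}=2s-1$.

\section{Conclusion and open questions}\label{sec:conclusion}
The edge bound in the sparse-complement theorem is needed only to provide
$\beta+3$ components. These supply the roots, generic vectors supply the
pattern, and equation~\eqref{eq:tight} makes the frame tight.

Two quantitative problems remain. The first is to close the factor of two
in Proposition~\ref{prop:sqrt}, which would refine the answer it gives to
the minimum-rank question raised in~\cite{Ng26}. The second is to find, for
each $\beta$, the least number of components of $H$ that forces $q(G)=2$.

\section*{Declarations}
\noindent\textbf{Use of artificial intelligence.}
This paper, including its proofs, was written by an AI system. The
attribution to~\cite{Mi23} is given from memory, and no proof depends on it.

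\end{document}
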